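\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The range of an isoperimetric inequality for the nonlinear twisted eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponents for which two equal balls minimize the generalized twisted Dirichlet eigenvalue $\lambda^{p,q}$ among subsets of $\R^N$ of given volume. We prove that they are the only minimizers for every $q$ if $p\ge N$, and in an explicit range containing all $q\le p^*-1$ if $p<N$. The constant $1$ is optimal in every dimension. For $p$ close to $N$, symmetry is lost before the symmetric solution becomes unstable.
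\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^N$, $N\ge2$. This note concerns the generalized twisted eigenvalue
\begin{equation}\label{lambda}
\lambda^{p,q}(\Omega)=\inf\left\{\frac{\|\nabla w\|_{L^p(\Omega)}}{\|w\|_{L^q(\Omega)}}\ :\ w\in W^{1,p}_0(\Omega)\setminus\{0\},\ \int_\Omega|w|^{q-2}w\,dx=0\right\}.
\end{equation}
Throughout, $1<p,q<\infty$, and $q<p^*=\frac{Np}{N-p}$ if $p<N$. We ask for which exponents
\begin{equation}\label{iso}
\lambda^{p,q}(\Omega)\ge\lambda^{p,q}(B_1\cup B_2)\quad\text{for every }\Omega,
\end{equation}
where $B_1$ and $B_2$ are disjoint balls of measure $|\Omega|/2$.

The linear problem $p=q=2$ goes back to Barbosa and B\'erard \cite{BB}. In that case \eqref{iso} is a theorem of Freitas and Henrot \cite{FH}; see also \cite{SZ}. On an interval, Dacorogna, Gangbo and Sub\'ia \cite{DGS} proved that the minimizer is odd for all $p$ and $q$. With the more general constraint $\int|w|^{r-2}w=0$, it is odd exactly when $q\le(2r-1)p$, and a bifurcation occurs at this value \cite{CD,GN}.

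Croce, Henrot and Pisante \cite{CHP} stated \eqref{iso} for all admissible exponents. Their derivation of the Euler equation uses variations that do not vanish on $\partial\Omega$, and Nazarov \cite{Naz} found that the statement is false when
\begin{equation}\label{naz}
q>p\Big(1+\frac{q-1}N\Big)^2-\frac{(q-1)^2}N .
\end{equation}
This happens for $p<N$ and $q$ near $p^*$. Nazarov also proved that equal balls are optimal under the different constraint $\int|w|^{q-1}w=0$, and he asked for the true bifurcation value. The corrigendum \cite{CHP2} recovers the conclusion of \cite{CHP} for a modified eigenvalue, defined on a space larger than $W^{1,p}_0(\Omega)$. A related problem with $p=1$ and a linear constraint is solved in \cite{BDNT}. For \eqref{lambda} itself, we know of no earlier proof of \eqref{iso} apart from the case $p=q=2$.

To state our results, set $\theta=\frac1q-\frac1p+\frac1N>0$. Let $\Lambda$ be the minimum of $\|\nabla u\|_{L^p}/\|u\|_{L^q}$ on $W^{1,p}_0$ of a ball of measure one, and let $U$ be a positive, radially decreasing minimizer. For $p<N$ we put
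\[
p_*=\frac{(N-1)p}{N-p},\qquad \rho=\frac{q-p_*}{p^*-q}.
\]

\begin{thm}\label{main}
Assume that $p\ge N$, or that $p<N$ and
\begin{equation}\label{cond}
\rho\le\min\left\{\frac{q-1}{N-1},\ 1+\frac{q-1}{N}\right\}.
\end{equation}
Then every bounded open set $\Omega\subset\R^N$ satisfies
\[
\lambda^{p,q}(\Omega)\ge\lambda^{p,q}(B_1\cup B_2)=2^{1/N}\Lambda\,|\Omega|^{-\theta}.
\]
Equality holds if and only if $\Omega$ is the union of two disjoint equal balls, up to a set of zero $p$-capacity. Condition \eqref{cond} holds, in particular, whenever $q\le\max\{p_*,\,p^*-1\}$.
\end{thm}

In the opposite direction we have two criteria. The second contains \eqref{naz}, and differs from the first bound in \eqref{cond} only by the factor
\[
\chi=\frac{\int U^{q-2}\int U^{q}}{\big(\int U^{q-1}\big)^2}>1 .
\]
An explicit upper bound for $\chi$ is given in Lemma \ref{chi}.

\begin{thm}\label{break}
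Let $p<N$. Then \eqref{iso} is false in each of the following cases:
\[
\textup{(a)}\quad q\ge p^*-1+\sqrt{6p/q}\,;\qquad\qquad\textup{(b)}\quad \rho>\chi\,\frac{q-1}{N-1}.
\]
\end{thm}

We say that two equal balls are \emph{locally optimal} if $|\Omega|^\theta\|\nabla w\|_{L^p}\ge2^{1/N}\Lambda\|w\|_{L^q}$ for every $\Omega$ and every $w$ admissible in \eqref{lambda} for which $\int w_+^q/\int w_-^q$ is close enough to $1$. The closeness required may depend only on $N,p,q$.

\begin{cor}\label{coro}
\begin{enumerate}
\item Inequality \eqref{iso} holds for every admissible $q$ if and only if $p\ge N$.
\item Fix $N$ and $0<d<1$. If $p<N$ is close enough to $N$ and $q=p^*-d$, then \eqref{iso} is false. For these exponents two equal balls are nevertheless locally optimal if $d>1-\frac1N$, and they are not if $d<1-\frac1N$.
\item For $p=2$ and $N=3$, \eqref{iso} is true for $q\le\frac{5+\sqrt{33}}2=5.372\ldots$ and false for $q\ge5.55$.
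\end{enumerate}
\end{cor}

Thus the constant $1$ in $q\le p^*-1$ cannot be lowered in any dimension. Moreover, in contrast with the one-dimensional problem, the limit of symmetry need not be a bifurcation point. For comparison with (3), condition \eqref{naz} gives $q>5.854\ldots$ A window of exponents remains undecided; see Remark \ref{open}.

The proof of Theorem \ref{main} has two steps and does not use the Euler equation of \eqref{lambda}. First we estimate the positive and negative parts of $w$ separately, by duality, on balls whose volumes are free parameters. Then we choose these volumes so that the terms involving the constraint can be discarded, which leaves an inequality for the function $\log\cosh$. Theorem \ref{break} and Corollary \ref{coro} are proved in Section \ref{sec:break}.

\section{The twisted eigenvalue and a dual estimate}

Primes on exponents denote H\"older conjugates, so that $N'=N/(N-1)$. We write
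\[
s=q-1,\qquad \nu=\frac1p-\frac1N=\frac1q-\theta,\qquad \beta=p'\nu=\frac{p'}{N'}-1,\qquad \kappa=s\beta .
\]
If $p\ge N$, then $\kappa\le0$. If $p<N$, we set $d=p^*-q$ and note that
\[
\nu=\frac1{p^*},\qquad \frac1\beta=\frac{p^*}{p'}=p_*-1,\qquad q\theta=\frac d{p^*},\qquad \rho=\frac1N\Big(\frac qd-N+1\Big).
\]
Hence $\kappa<1$ exactly when $p\ge N$ or $q<p_*$.

Let $\mathcal X$ be the set of nonnegative, nonzero functions in $W^{1,p}(\R^N)$ with bounded support. For $u\in\mathcal X$ put
\[
E=\int|\nabla u|^p,\qquad A=\int u^q,\qquad M=\int u^{s},\qquad V=|\{u>0\}|.
\]
Schwarz symmetrization (Theorem \ref{PS}) gives the Faber--Krahn inequality
\begin{equation}\label{FK}
E^{1/p}\,V^\theta\ge\Lambda A^{1/q}.
\end{equation}
By a \emph{pair} we mean $(u_1,u_2)\in\mathcal X^2$ with $M_1=M_2$. With the notation $\av{x}=(x_1+x_2)/2$, we define
\[
\Q(u_1,u_2)=\frac{\av{E}^{1/p}\av{V}^\theta}{\av{A}^{1/q}} .
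\]
This quantity does not change if both functions are dilated, or multiplied, by the same factor. Also $\Q(U,U)=\Lambda$. The following reduction is the one used in \cite{FH,CHP,Naz}.

\begin{lemma}\label{red}
The infimum in \eqref{lambda} is attained. Every admissible $w$ satisfies
\begin{equation}\label{redeq}
|\Omega|^\theta\,\frac{\|\nabla w\|_{L^p}}{\|w\|_{L^q}}\ge2^{1/N}\Q(w_+,w_-),
\end{equation}
with equality if and only if $V(w_+)+V(w_-)=|\Omega|$. Moreover $\inf_\Omega|\Omega|^\theta\lambda^{p,q}(\Omega)=2^{1/N}\inf\Q$.
\end{lemma}

\begin{proof}
Existence follows from the compact embedding of $W^{1,p}_0(\Omega)$ in $L^q(\Omega)$. The constraint says that $(w_+,w_-)$ is a pair. Since $2\av V\le|\Omega|$ and $\theta+\frac1p-\frac1q=\frac1N$, we obtain \eqref{redeq} and its equality case. Conversely, given a pair, place $u_1^*$ and $-u_2^*$ on disjoint balls of measures $V_1$ and $V_2$. Their union $\Omega$ satisfies $|\Omega|^\theta\lambda^{p,q}(\Omega)\le2^{1/N}\Q(u_1,u_2)$.
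\end{proof}

We next bring the quantity $M$ into \eqref{FK}. Let $P(\xi)=N\omega_N^{1/N}\xi^{1/N'}$ be the perimeter of a ball of measure $\xi$, where $\omega_N$ is the measure of the unit ball. The function $m$ used below is familiar from inequalities of Payne--Rayner type \cite{PR,CR}. Freeing the radius replaces the idea of adding constants to $w$, which appears in \cite{DGS,CHP,CHP2}.

\begin{lemma}\label{dual}
For every $u\in\mathcal X$ and every $T>0$,
\begin{equation}\label{dualeq}
A^{p'}E^{1-p'}+M^{p'}\int_V^T\frac{d\xi}{P(\xi)^{p'}}\le\Lambda^{-p'}A^{p'/q'}\,T^{p'\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Symmetrization can only increase the left-hand side. So we may regard $u$ as a nonincreasing function of $\xi=\omega_N|x|^N$, with $E=\int_0^VP^p|u'|^p\,d\xi$. Set
\[
m(\xi)=\int_0^\xi u^s,\qquad D(T)=\int_0^Tm^{p'}P^{-p'}\,d\xi .
\]
Since $m(\xi)\le A^{1/q'}\xi^{1/q}$, the integrand of $D$ is $O(\xi^{p'\theta-1})$, and $D$ is finite. The theorems of Fubini and H\"older give
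\[
A=\int_0^Vm\,|u'|\,d\xi\le E^{1/p}D(V)^{1/p'}.
\]
We have $m\le M$, with equality on $[V,\infty)$. Therefore $D(T)\ge D(V)+M^{p'}\int_V^TP^{-p'}$, whether $T$ is larger or smaller than $V$. Thus the left-hand side of \eqref{dualeq} is at most $D(T)$.

Now let $\phi(\xi)=\int_\xi^Tm^{p'-1}P^{-p'}$ for $\xi<T$, and $\phi=0$ elsewhere. Then $E(\phi)=D(T)=\int\phi\,u^s$. By H\"older's inequality and \eqref{FK} applied to $\phi$,
\[
D(T)\le\|\phi\|_{L^q}A^{1/q'}\le\Lambda^{-1}T^\theta D(T)^{1/p}A^{1/q'},
\]
which proves the claim.
\end{proof}

\section{The optimality of two equal balls}

In this section we bound $\Q$ from below in terms of the single parameter
\[
z=\tfrac12\log(A_1/A_2).
\]
A similar hyperbolic parametrization is used in \cite{BDNT}. We write $L(x)=\log\cosh(xz)$ and, when $p<N$,
\[
G_\tau(z)=qL(1-\tau)+\frac d{N'}L(N'\tau)-\frac1\beta L(\kappa-p'\tau)-L(1).
\]

\begin{thm}\label{two}
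Let $(u_1,u_2)$ be a pair.
\begin{enumerate}
\item If $\kappa<1$, then $\Q\ge\Lambda$, and the inequality is strict if $z\ne0$.
\item If $p<N$, then $q\log(\Q/\Lambda)\ge G_\tau(z)$ for every $\tau\in\R$.
\end{enumerate}
\end{thm}

\begin{proof}
Normalize the pair so that $\av A=\av V=1$, whence $\Q=\av E^{1/p}$. Let $\eta(\xi)=(1-\xi^{-\beta})/\beta$, or $\eta(\xi)=\log\xi$ if $\beta=0$. Then $\eta'$ is a positive multiple of $P^{-p'}$, and $\eta$ is concave. Suppose that $t_1,t_2,T>0$ satisfy
\begin{equation}\label{choice}
\av{t^{p'}\eta(TA^{-s})}\ge\av{t^{p'}\eta(V)}.
\end{equation}
Apply \eqref{dualeq} to $u_i$ with the volume $TA_i^{-s}$, multiply by $t_i^{p'}$ and average. Since $M_1=M_2$, the terms containing $M$ have a nonnegative sum by \eqref{choice}. As $p'/q'-sp'\theta=\kappa$, we obtain
\[
\av{t^{p'}A^{p'}E^{1-p'}}\le\Lambda^{-p'}T^{p'\theta}\av{t^{p'}A^\kappa}.
\]
By H\"older's inequality the left-hand side is at least $\av{tA}^{p'}\Q^{-p'}$. Hence
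\begin{equation}\label{key}
\Q\ge\Lambda\,\frac{\av{tA}}{T^\theta\av{t^{p'}A^\kappa}^{1/p'}} .
\end{equation}

(1) Let $\mathfrak m=\av{A^\kappa}^{1/\kappa}$, or $\mathfrak m=\sqrt{A_1A_2}$ if $\kappa=0$. Choose $t_1=t_2=1$ and $T=\mathfrak m^s$. The left-hand side of \eqref{choice} is then $0=\eta(\av V)$, so \eqref{choice} holds by concavity. Now \eqref{key} reads $\Q\ge\Lambda\mathfrak m^{-s/q}$. Since $\kappa<1$, we have $\mathfrak m\le\av A=1$, with equality only if $A_1=A_2$.

(2) Here $\beta>0$, and \eqref{choice} means $T^{-\beta}\av{t^{p'}A^\kappa}\le\av{t^{p'}V^{-\beta}}$. Since $\av V=1$ and $1+\beta=p'/N'$, H\"older's inequality gives $\av{t^{p'}V^{-\beta}}\ge\av{t^{N'}}^{p'/N'}$. We may therefore take
\[
T^\beta=\av{t^{p'}A^\kappa}\,\av{t^{N'}}^{-p'/N'}.
\]
Using $q\theta/\beta=d/p'$ and $(q+d)/p'=1/\beta$, we deduce from \eqref{key} that
\[
(\Q/\Lambda)^q\ge\av{tA}^q\,\av{t^{N'}}^{d/N'}\av{t^{p'}A^\kappa}^{-1/\beta}.
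\]
It remains to insert $A_{1,2}=e^{\pm z}/\cosh z$ and $t_{1,2}=e^{\mp\tau z}$.
\end{proof}

We now choose $\tau$.

\begin{lemma}\label{cosh}
Let $p<N$ and $q\ge p_*$.
\begin{enumerate}
\item If \eqref{cond} holds, there is $\tau$ such that $G_\tau(z)>0$ for all $z\neq0$.
\item If $d<1$ and $\rho<s/(N-1)$, there is $\tau$ such that $G_\tau(z)>0$ for all small $z\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\ne0$. The function $L$ is even and convex, and $L(0)=0$. The function $\ell(y)=L(\sqrt y)$ is increasing and strictly concave, because $\tanh x/x$ is strictly decreasing for $x>0$. Consequently
\begin{equation}\label{Lbounds}
L(x)>x^2L(1)\quad(0<x<1),\qquad L(x)\ge xL(1)\quad(x\ge1).
\end{equation}

\emph{The case $d\ge1$.} Take $\tau=s/p^*\in(0,1)$, so that $\kappa-p'\tau=0$. By convexity $L(N'\tau)\ge N'L(\tau)$, and \eqref{Lbounds} gives
\[
G_\tau(z)>\big[q(1-\tau)^2+d\tau^2-1\big]L(1)=\tau(d-1)L(1)\ge0 .
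\]

\emph{The case $d<1$.} Take $\tau=s/(s+N)$, and put $x=\kappa-p'\tau$. Then $G_\tau(z)=\frac12\Phi z^2+O(z^4)$, where
\[
\Phi=q(1-\tau)^2+dN'\tau^2-\frac{x^2}\beta-1 .
\]
To compute $\Phi$, set $b=N-1-d>0$ and $K=s+\frac{N(N-2)}{N-1}$. From $p^*=s+1+d$ we find
\[
\beta(K-b)=N',\qquad x=\beta\tau b,\qquad dN'=N-N'b,\qquad q(1-\tau)^2-1=\tau^2\Big(\frac{N(N-2)}s-1\Big).
\]
Therefore
\begin{equation}\label{Phi}
\frac\Phi{\tau^2}=\frac{(N-1)K}s-N'b-\beta b^2=K\Big(\frac{N-1}s-\beta b\Big)=\frac{\beta Kd}s\big(s-(N-1)\rho\big).
\end{equation}
This proves (2).

Assume now \eqref{cond}, and let $c=d\tau\min\{1,N'\tau\}\in(0,1)$. Since $\beta K\ge N'$, formula \eqref{Phi} and the two bounds in \eqref{cond} give
\[
\Phi\ge\frac{d\tau^2}s\big(N's-N\rho\big)\ge\frac{d\tau^2}s\Big(\frac s{N-1}-N\Big)_+=dN'\tau^2-c .
\]
In other words, $x^2/\beta+1-c\le q(1-\tau)^2$. Next, $1/\beta=p_*-1\le s$, so $q-1/\beta-(1-c)>0$. Apply Jensen's inequality to $\ell$ at the points $x^2$, $1$, $0$, with the weights $1/\beta$, $1-c$ and $q-1/\beta-(1-c)$. We get
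\[
\frac1\beta L(x)+(1-c)L(1)<q\,\ell\Big(\frac{x^2/\beta+1-c}q\Big)\le qL(1-\tau).
\]
Finally $\frac d{N'}L(N'\tau)\ge cL(1)$ by \eqref{Lbounds}. The last two inequalities together give $G_\tau(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{two} and Lemma \ref{cosh} show that $\Q\ge\Lambda$ for every pair, with strict inequality unless $A_1=A_2$. By Lemma \ref{red}, $|\Omega|^\theta\lambda^{p,q}(\Omega)\ge2^{1/N}\Lambda$. Two equal balls attain this value, as one sees by placing opposite rescaled copies of $U$ on them. Changing an open set by a set of zero $p$-capacity does not change $W^{1,p}_0$.

Conversely, suppose that $\Omega$ gives equality, and let $w$ be a minimizer in \eqref{lambda}. The pair $(w_+,w_-)$ then satisfies $V_1+V_2=|\Omega|$, $\Q=\Lambda$ and $A_1=A_2$. By \eqref{FK},
\[
\Lambda^p=\Q^p\ge\Lambda^p\av{V^{-p\theta}}\av V^{p\theta}\ge\Lambda^p .
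\]
By strict convexity $V_1=V_2$, and both $w_+$ and $w_-$ give equality in \eqref{FK}. Hence $w_\pm^*$ are extremals on a ball, and their gradients vanish only at the center, by \eqref{flux}. By Theorem \ref{PS}, $w_\pm$ are translates of $w_\pm^*$.

So $w$ has a continuous representative which is nonzero exactly on two disjoint open balls $B_1$, $B_2$ of measure $|\Omega|/2$. The open set $\Omega$ agrees with $B_1\cup B_2$ up to a null set, and is therefore contained in it. Since $w$ vanishes quasi-everywhere outside $\Omega$, the set $(B_1\cup B_2)\setminus\Omega$ has zero $p$-capacity.

As for the last assertion, $q\le p_*$ gives $\rho\le0$, while $d\ge1$ gives $\rho\le(q-N+1)/N\le s/N$.
\end{proof}

\section{The loss of symmetry}\label{sec:break}

The minimizer of \eqref{lambda} on two equal balls is not known in advance to be odd. We must therefore check that a pair with $\Q<\Lambda$ really contradicts \eqref{iso}.

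\begin{lemma}\label{equiv}
If \eqref{iso} holds, then $\Q\ge\Lambda$ for every pair.
\end{lemma}

\begin{proof}
Let $w$ be a minimizer on $\Omega=B_1\cup B_2$, and set $u_1=w_+^*$, $u_2=w_-^*$. By \eqref{iso} and Lemma \ref{red}, this pair minimizes $\Q$, we have $V_1+V_2=|\Omega|$, and symmetrization has not decreased $E(w_\pm)$. By Theorem \ref{PS}, almost every set $\{w_\pm>t\}$ is a ball. Such a ball lies in $B_1$ or in $B_2$. Hence $V_i\le|\Omega|/2$, and so $V_1=V_2$.

Normalize so that $V_1=V_2=\av A=1$, and write $M=M_1=M_2$, $\bar E=\av E$. Any two functions in $\mathcal X$ become a pair after each is divided by the power $1/s$ of its own $M$. Therefore $(u_1,u_2)$ minimizes
\[
\mathcal F=\frac1p\log\av{EM^{-p/s}}+\theta\log\av V-\frac1q\log\av{AM^{-q/s}}
\]
on all of $\mathcal X^2$. Put $\mu_i=E_i/\bar E-A_i$, so that $\mu_1+\mu_2=0$. If we perturb $u_i$ and its four quantities change by small amounts, the mean value theorem gives
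\begin{equation}\label{var}
0\le2\Delta\mathcal F=\frac{\Delta E}{p\bar E}+\theta\,\Delta V-\frac{\Delta A}q-\mu_i\frac{\Delta M}{sM},
\end{equation}
up to an error $o(1)$ in each of the four coefficients. Dilating $u_i$ in both directions yields $\theta(1-A_i)=\mu_i(\frac1s-\nu)$. If $\mu_1=0$, it follows that $A_1=A_2$, and $\Q\ge\Lambda$ by \eqref{FK}.

It remains to exclude the case $\mu_1>0>\mu_2$, the opposite one being symmetric. Let $\gamma$ be the minimum of $\sigma^{p-1}/(p\bar E)+\theta/\sigma$ over $\sigma>0$, and let $\sigma$ attain it. For small $c>0$, replace $u_1$ by $u_1+c$ on its ball, continued linearly to zero across an annulus of width $c/\sigma$. Then
\[
\frac{\Delta E}{p\bar E}+\theta\Delta V=\gamma P(1)c+o(c),\qquad\Delta A=qMc+o(c),
\]
and $\liminf\Delta M/c>0$ by Fatou's lemma. So \eqref{var} gives $\gamma P(1)>M$.

Next replace $u_2$ by $(u_2-c)_+$. Now $\Delta A=-qMc+o(c)$, and $\Delta E,\Delta V,\Delta M\le0$. By the definition of $\gamma$ and the coarea formula,
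\[
\frac{\Delta E}{p\bar E}+\theta\Delta V=-\int_{\{0<u_2\le c\}}\Big(\frac{|\nabla u_2|^p}{p\bar E}+\theta\Big)\le-\gamma\int_{\{0<u_2\le c\}}|\nabla u_2|=-\gamma P(1)c+o(c).
\]
Thus \eqref{var} gives $\gamma P(1)\le M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{break}]
By Lemma \ref{equiv} it suffices to find a pair with $\Q<\Lambda$.

(a) Here $d<1$. We use the test functions of Nazarov \cite{Naz}, but far from the symmetric configuration. For $z\ge0$ let $u_1(x)=e^zU(e^{sz/N}x)$ and $u_2=U$. Put
\[
j=\frac pq,\qquad\vartheta=\frac{p^*}{q(1+d)}\in\Big(\frac1{1+d},1\Big).
\]
Then $M_1=M_2$, $\av V\le1$, $A_1=e^zA_2$ and $E_1=e^{jz/\vartheta}E_2$. Since $\vartheta>\frac12$, we can choose $z$ so that $e^{jz/\vartheta}=\vartheta/(1-\vartheta)$. This gives
\begin{equation}\label{far}
(\Q/\Lambda)^p<2^{j-1}e^{-jz}\big(1+e^{jz/\vartheta}\big)=2^{j-1}\vartheta^{-\vartheta}(1-\vartheta)^{\vartheta-1}.
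\end{equation}
The logarithm of $\vartheta^{-\vartheta}(1-\vartheta)^{\vartheta-1}$ is at most $\log2-2(\vartheta-\frac12)^2$, because its second derivative is at most $-4$. Also $\vartheta-\frac12>(1-d)/4$. Hence
\[
p\log(\Q/\Lambda)<j\log2-\tfrac18(1-d)^2 .
\]
The right-hand side is negative, since $(1-d)^2\ge6j$ by hypothesis and $8\log2<6$.

(b) We suppose that $\Q\ge\Lambda$ for all pairs with $A_1/A_2$ close to $1$, and prove that $(N-1)\rho\le s\chi$. Dilate $U$ so that $-\Delta_pU=U^s$ in its ball, and let $E=A$, $M$, $V$ be its four quantities. Extend $U$ outside the ball as a negative radial $p$-harmonic function, with $C^1$ matching. For small $|c|$ put $U_c=(U+c)_+$ and $\varepsilon=cM/A$.

By \eqref{flux}, the flux $f(t)=\int_{\{U=t\}}|\nabla U|^{p-1}$ equals $M+O(|t|^q)$ near $t=0$. We have
\[
\frac{d}{dc}E(U_c)=f(-c),\qquad\frac d{dc}V(U_c)^{-\beta}=-Cf(-c)^{1-p'},\qquad\frac d{dc}A(U_c)=qM(U_c)
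\]
with a constant $C>0$, and $M(U_c)$ has derivative $s\int_{\{U>0\}}U^{s-1}$ at $c=0$. So, for some $a>0$,
\begin{align*}
\log\frac{E(U_c)}E&=\varepsilon-\frac{\varepsilon^2}2+o(\varepsilon^2),&
\log\frac{V(U_c)}V&=a\varepsilon+\frac{\beta a^2}2\varepsilon^2+o(\varepsilon^2),\\
\log\frac{A(U_c)}A&=q\varepsilon+\frac{q(s\chi-q)}2\varepsilon^2+o(\varepsilon^2),&
\log\frac{M(U_c)}M&=s\chi\varepsilon+o(\varepsilon).
\end{align*}
The quantities $\mathcal D=\log\big(E^{1/p}V^\theta A^{-1/q}/\Lambda\big)$ and $W=\log(VA^sM^{-q})$ are invariant under dilations and multiplications. By \eqref{FK}, $\mathcal D(U_c)$ has a minimum at $c=0$, which forces $a=1/(p'\theta)$. We then find
\[
\mathcal D(U_c)=\frac h2\varepsilon^2+o(\varepsilon^2),\qquad W(U_c)=W(U)+qh\varepsilon+o(\varepsilon),\qquad h=\frac1{p'q\theta}-s(\chi-1),
\]
and in particular $h\ge0$.

Let $z,v,y$ be real numbers with $v+sz=qhy$. For small $\delta$, take the two functions $U_c$ with $\varepsilon=\pm\delta y$, and rescale them so that $M_{1,2}=1$ and $A_{1,2}=e^{\pm\delta z}$. The expansion of $W$ shows that $\frac12\log(V_1/V_2)=\delta v+o(\delta)$. Apply the identity $\log\av x=\av{\log x}+\log\cosh\big(\frac12\log(x_1/x_2)\big)$ to $E$, $V$ and $A$. The result is
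\[
\log\frac\Q\Lambda=\frac{\delta^2}2\big[hy^2+Q_0(z,v)\big]+o(\delta^2),\qquad Q_0(z,v)=p\Big(\frac zq-\theta v\Big)^2+\theta v^2-\frac{z^2}q .
\]
The determinant of $Q_0$ is $-p\theta/(qN)$. If $h>0$, the form $Q_0+(v+sz)^2/(q^2h)$ must be nonnegative, and its determinant is $\det Q_0+Q_0(1,-s)/(q^2h)$. Therefore
\begin{equation}\label{nec}
Q_0(1,-s)\ge\frac{pq\theta}N\,h .
\end{equation}
If $h=0$, the choice $v=-sz$ gives the same inequality. Finally $Q_0(1,-s)=p(1-s\nu)(1+\frac sN)-1$, and $s\nu-1/p'=q\theta\rho$. Hence
\[
Q_0(1,-s)-\frac{pq\theta}Nh=\frac{pq\theta s}N\chi-\frac p{N'}\Big(s\nu-\frac1{p'}\Big)=\frac{pq\theta}N\big(s\chi-(N-1)\rho\big),
\]
and \eqref{nec} is the required inequality.
\end{proof}

Condition \eqref{naz} says that $Q_0(1,-s)<0$. As $h\ge0$, it violates \eqref{nec}, and so it implies (b).

\begin{proof}[Proof of Corollary \ref{coro}]
(1) The case $p\ge N$ is in Theorem \ref{main}. For $p<N$ we recover Nazarov's result: as $q\to p^*$ we have $\vartheta\to1$, and the bound in \eqref{far} tends to $2^{p/p^*-1}<1$.

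(2) As $p\to N$ we have $q\to\infty$, so Theorem \ref{break}(a) applies. Moreover $\rho/s\to1/(Nd)$. If $d>1-\frac1N$, then eventually $0<\rho<s/(N-1)$, and local optimality follows from \eqref{redeq}, Theorem \ref{two}(2) and Lemma \ref{cosh}(2). Let $d<1-\frac1N$. The number $k$ of Lemma \ref{chi} tends to infinity, so $\chi\to1$, and eventually (b) holds. The proof of (b) then gives pairs with $\Q<\Lambda$ and $A_1/A_2$ arbitrarily close to $1$, which we place on two disjoint balls.

(3) Here $\rho=(q-4)/(6-q)$, and \eqref{cond} reads $q^2-5q-2\le0$. For $q\ge5.55$ we have $k=(q+4)/5\ge1.91$, so $\chi<1.48$ by Lemma \ref{chi}. On the other hand $2\rho/(q-1)>1.51$, so (b) holds.
\end{proof}

\begin{rem}\label{open}
For $p<N$ we do not decide \eqref{iso} when \eqref{cond}, (a) and (b) all fail. Nor do we prove that the exponents $q$ for which \eqref{iso} holds form an interval. The undecided exponents lie within $\min\{1,p/(N-p)\}$ of $p^*$, and as $p\to N$ they lie in an interval of length $O(\sqrt{N-p})$. By Corollary \ref{coro}(2), a second variation argument alone cannot give the exact range. A loss of symmetry without bifurcation was found earlier in \cite{BDNT}, for $p=1$, $N\ge3$ and the linear constraint.
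\end{rem}

\section{Appendix}

We first recall the P\'olya--Szeg\H{o} inequality and its equality case \cite{BZ}.

\begin{thm}\label{PS}
Let $u\in\mathcal X$ and let $u^*$ be its Schwarz rearrangement. Then $u^*$ has the same $A$, $M$ and $V$ as $u$, and $E(u^*)\le E(u)$. If equality holds, then for almost every $t\in(0,\operatorname{ess\,sup}u)$ the set $\{u>t\}$ is a ball up to a null set. If in addition $\nabla u^*\ne0$ almost everywhere in $\{0<u^*<\operatorname{ess\,sup}u\}$, then $u$ is a translate of $u^*$.
\end{thm}

After a dilation, a radially nonincreasing extremal $U$ of \eqref{FK} solves $-\Delta_pU=U^s$ in a ball. By standard regularity it is $C^1$ up to the boundary. Integrating the equation gives
\begin{equation}\label{flux}
N\omega_Nr^{N-1}|U'(r)|^{p-1}=m(r):=\int_{\{|x|<r\}}U^s .
\end{equation}
In particular $U'(r)<0$ for $r>0$, including at the boundary, so $\chi$ is finite. To estimate $\chi$ we use the classical phase-plane variables of the Lane--Emden equation.

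\begin{lemma}\label{chi}
Let $p<N$ and $k=q-\dfrac{p'(N-1)(q-1)}{N+p'}$. If $k>1$, then
\[
\chi\le\prod_{j=1}^{N-1}\Big(1-\frac1{j^2k^2}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $X=r|U'|/U$ and $Y=rU^s/|U'|^{p-1}$, and denote $r\,d/dr$ by a dot. By \eqref{flux},
\[
\dot m=Ym,\qquad\dot X=X\Big(X+p'+\frac{Y-N}{p-1}\Big),\qquad\dot Y=Y(N-sX-Y),
\]
and $(X,Y)\to(0,N)$ as $r\to0$. Put $\alpha=Ns/(N+p')$ and $F=Y+\alpha X-N$. Then
\[
\dot F=\big((p'\alpha-s)X-Y\big)F+\alpha(q-p'\alpha)X^2 ,
\]
and $q>p'\alpha$ is equivalent to $q<p^*$. So $mU^{p'\alpha-s}F$ is increasing in $r$. It vanishes at $r=0$, and hence $F\ge0$.

Now regard $U$ as a function of $x=(m/M)^{p'/N}\in[0,1]$. Then $-d(U^k)/dx$ is a positive multiple of $U^kX/(xY)$. Since $q-k=p'\alpha/N'$,
\[
r\frac d{dr}\log\frac{U^kX}{xY}=(q-k)X+\frac{p'}{N'}(Y-N)=\frac{p'}{N'}F\ge0 .
\]
Thus $U^k$ is a concave, decreasing function of $x$ which vanishes at $x=1$. For $x<y<1$ it follows that
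\[
1\le\frac{U(x)}{U(y)}\le\Big(\frac{1-x}{1-y}\Big)^{1/k}.
\]
With $b=N/p'$ we have $dm/M=d(x^b)$, and therefore
\begin{align*}
\chi&=\frac12\int_0^1\!\!\int_0^1\Big(\frac{U(x)}{U(y)}+\frac{U(y)}{U(x)}\Big)\,d(x^b)\,d(y^b)\\
&\le\int_0^1(1-x)^{1/k}\,d(x^b)\int_0^1(1-x)^{-1/k}\,d(x^b)=\prod_{j\ge1}\frac{1-(j+b)^{-2}k^{-2}}{1-j^{-2}k^{-2}},
\end{align*}
by Euler's product for the Beta function. Since $b<N-1$, replacing $b$ by $N-1$ increases the product, which then telescopes.
\end{proof}

\end{document}
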